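\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Lonely runners and velocities of linear size]{A reduction to velocities of linear size for lonely runners}
\author{Claude}
\date{Autonomous unpublished manuscript}

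\begin{abstract}
We study the times at which $n$ runners on a circular track are all farther than $\lambda/n$ from their common starting point. For every $\lambda<1/\sqrt2$ we prove that if these times have small measure, then the same is already true for the runners whose velocities lie in one progression $\gamma,2\gamma,\ldots,Kn\gamma$, with $K$ independent of $n$.

In this range, which extends well beyond the best known general constant $0.561$, the measure version of the Lonely Runner Problem is therefore equivalent to its special case of velocities of linear size. That special case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a set of $n$ positive integers, the \emph{velocities}, and let $\|x\|$ be the distance from $x\in\R$ to the nearest integer. The \emph{maximum loneliness} of $V$ is
\[
\ML(V)=\max_{t\in\R}\min_{v\in V}\|vt\|.
\]
The \emph{Lonely Runner Conjecture} of Wills~\cite{wills} and Cusick~\cite{cusick} asserts that $\ML(V)\ge1/(n+1)$. This is a covering problem, since $\ML(V)$ is the least $\delta$ for which the set of \emph{blocked times}
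\[
B_\delta(V)=\{t\in\R:\|vt\|\le\delta\text{ for some }v\in V\}
\]
is the whole line. We write $|E|$ for the density of a periodic set $E\subseteq\R$. Each velocity blocks a set of density at most $2\delta$, so $\ML(V)\ge1/(2n)$.

The conjecture is known for $n\le14$, see Allikvere~\cite{allikvere} and the references therein. For large $n$, Tao~\cite{tao} and Bedert~\cite{bedert} improved the bound $1/(2n)$ by terms of lower order. Hu \& Jing then gained a constant factor, and subsequent work reached $\ML(V)>0.561/n$ for large $n$. We refer to~\cite[Sect.~1.1]{peng} for these developments.

Much more is known for small velocities. Tao~\cite{tao} proved the conjecture for velocities up to $1.2n$. For large $n$, Bohman \& Peng~\cite{bohmanpeng} reached $(2-o(1))n$, and the range now extends slightly beyond $2n$, see~\cite{peng}.

One would thus like to reduce arbitrary velocities to small ones. Cslovjecsek, Malikiosis, Nasz\'odi \& Schymura~\cite{cmns} did so for three runners with individual starting points, by bounding the covering radius of a zonotope, and they asked for a reduction for any number of runners. The general reductions of Tao~\cite{tao} and of Malikiosis, Santos \& Schymura~\cite{mss} leave velocities up to $n^{O(n^2)}$ and $n^{O(n)}$, respectively. Our main result reaches velocities of size $O(n)$, for distances below $1/(\sqrt2\,n)$ and up to a set of times of small density. We write $[x]=\{1,\ldots,\lfloor x\rfloor\}$.

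\begin{theorem*}
Let $0<\lambda<1/\sqrt2$ and $\eps_0>0$. There is $K$ with the following property. Let $n\ge K$, and let $V$ be a set of at most $n$ positive integers with $|B_{\lambda/n}(V)|\ge1-1/K$. Then there is $\gamma\in\Q_{>0}$ such that
\[
\big|B_{\lambda/n}\big(V\cap\gamma[Kn]\big)\big|\ge1-\eps_0 .
\]
\end{theorem*}

The density of blocked times does not change when all velocities are rescaled. Hence the theorem gives the following equivalence.

\begin{corollary*}
For $0<\lambda<1/\sqrt2$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] There is $\eps>0$ such that, for all large $n$, every set $V$ of at most $n$ positive integers satisfies $|B_{\lambda/n}(V)|<1-\eps$.
\item[(ii)] There is $\eps>0$ such that, for every $K$ and all large $n$, every set $V\subseteq[Kn]$ with at most $n$ elements satisfies $|B_{\lambda/n}(V)|<1-\eps$.
\end{enumerate}
In particular, \textup{(ii)} implies $\ML(V)>\lambda/n$ for every set $V$ of $n$ velocities, once $n$ is large.
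\end{corollary*}

We do not prove (ii), and so we do not improve the constant $0.561$ unconditionally. What we show is that, up to $1/\sqrt2=0.707\ldots$, the case of linear size is the only obstacle. Velocities outside the progression cannot complete a covering that the progression leaves substantially unfinished, however they are chosen.

The proof follows the intervals of a covering until the last one ends, and counts the pairs of intervals that can take over from one another. If the count is as for independent intervals, a covering of total density $m$ must satisfy $m^2/2\ge1$. A related principle is the theorem of Aistleitner, Lachmann, Leonetti \& Minelli~\cite{allm} that Poissonian pair correlations force long gaps. The count can be too large for two velocities whose ratio has height $O(n)$. We confine such pairs to boundedly many progressions, and treat the set blocked by each progression as a single object. We then need to know that all other velocities are uncorrelated with this set, and we deduce that from the variance estimate behind the quantitative Duffin--Schaeffer theorem.

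\subsection*{Organization of the paper}
Section~\ref{sec:tools} fixes notation and states the three results that we use from the literature. In Section~\ref{sec:inverse} we describe sets with many ratios of small height, and in Section~\ref{sec:far} we prove the decorrelation estimate. Section~\ref{sec:main} contains the covering argument and the proof of the Main Theorem.

\section{A short review of three arithmetic tools}\label{sec:tools}

Throughout, $\lambda>0$ is fixed, $n$ tends to infinity along a sequence, and $\delta=\lambda/n$. Objects may depend on $n$ unless they are called fixed, and implied constants may depend on fixed quantities. Velocities are positive rationals, and $\av f$ is the mean of a periodic function $f$. For $v=r/s$ in lowest terms, define its \emph{height} and its \emph{size} by
\[
H(v)=\max\{r,s\},\qquad \sigma(v)=\max\{s,r/n\}.
\]
Then $\sigma(\gamma v)\le H(\gamma)\sigma(v)$. For an integer $K$, the velocities of size at most $K$ lie in $\frac1{K!}[K\cdot K!\,n]$.

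The \emph{arcs} of $v$ are the intervals $[c-\delta/v,c+\delta/v]$ with $c\in v^{-1}\Z$. Thus $B(U)=B_\delta(U)$ is the union of the arcs of the velocities in $U$. The \emph{$y$-dilate} of an arc has the same center and $y$ times the length. For a periodic family $\cF$ of arcs, let $X_{\cF,y}(t)$ count the arcs whose $y$-dilate contains $t$. If $\cF$ consists of all arcs of $U$, we write $X_{U,y}$, and we put $X_U=X_{U,1}$. The \emph{mass} of $U$ is
\[
m(U)=\av{X_U}=2\delta\,\#U .
\]

The first tool grew out of the work of Koukoulopoulos \& Maynard~\cite{km} on the Duffin--Schaeffer conjecture.

\begin{theorem}[{Green \& Walker~\cite[Thm.~1.1]{gw}}]\label{thm:gw}
Let $1\le D\le\min\{X,Y\}$, and let $A\subseteq[X,2X]$ and $A'\subseteq[Y,2Y]$ be sets of integers. If $\gcd(a,a')\ge D$ for a proportion $\theta>0$ of the pairs in $A\times A'$, then $\#A\,\#A'\ll\theta^{-5/2}XY/D^2$, with an absolute constant.
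\end{theorem}

We use it in the following form. Let $A\subseteq[X,2X]$ and $A'\subseteq[Y,2Y]$ be finite sets of positive rationals, and write $a/a'=a_0/a_0'$ in lowest terms. Then, for every $Q>0$,
\begin{equation}\label{eq:gw}
\#\{(a,a')\in A\times A':a_0a_0'\le Q\}\ll(\#A\,\#A')^{3/5}Q^{2/5}.
\end{equation}
Indeed, scale both sets to consist of integers and so that $D=\frac12\sqrt{XY/Q}\ge1$. The pairs in question have greatest common divisor at least $2D$. If there is such a pair, then $D\le\min\{X,Y\}$, and Theorem~\ref{thm:gw} applies.

\begin{theorem}[{Aistleitner, Borda \& Hauke~\cite[Thm.~2]{abh}}]\label{thm:abh}
Let $0\le x_q\le1/(2q)$ for $q\ge1$, with finitely many $x_q$ non-zero. Let $N(t)$ count the reduced fractions $k/q$ with $|t-k/q|<x_q$, and put $\Psi=\av N$. If $\Psi\ge2$, then $\av{(N-\Psi)^2}\ll\Psi^2/\log\Psi$, with an absolute constant.
\end{theorem}

Since always $\av{|N-\Psi|}\le2\Psi$, it follows that for each $\zeta>0$ there is $C_\zeta$ with
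\begin{equation}\label{eq:abh}
\av{|N-\Psi|}\le\zeta\Psi+C_\zeta .
\end{equation}

\begin{theorem}[Erd\H os~\cite{erdos}, see also Ford~\cite{ford}]\label{thm:erdos}
Let $D(z,u)$ be the density of the integers that have a divisor in $(z,z^{1+u}]$. Then
\[
\lim_{u\to0^+}\limsup_{z\to\infty}D(z,u)=0 .
\]
\end{theorem}

\section{Velocities with many ratios of small height}\label{sec:inverse}

We need to know when~\eqref{eq:gw} is sharp up to a constant factor. As in~\cite{km,gw}, the idea is to concentrate the valuations at every prime. The final counting step is that of~\cite[Sect.~4]{gw}.

\begin{lemma}\label{lem:inverse}
For all $\eta,R>0$ there are $c,C>0$ with the following property. Let $U$ be a set of at most $n$ velocities such that $H(v/v')\le Rn$ for at least $\eta n^2$ pairs $(v,v')\in U^2$. Then there are $\gamma\in\Q_{>0}$ and $X,Y\ge1$ with $XY\le Cn$ such that at least $cn$ elements of $U$ lie in the box
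\[
P(\gamma,X,Y)=\{\gamma r/s:r\in[X],\ s\in[Y]\}.
\]
\end{lemma}

\begin{proof}
Implied constants depend on $\eta$ and $R$ only. Call the given pairs edges. Let $U_j=U\cap[2^j,2^{j+1})$ have $u_jn$ elements, and let $U_j\times U_k$ contain $e_{jk}n^2$ edges. By~\eqref{eq:gw} with $Q=2R^2n^22^{-|j-k|}$,
\[
\sum_{j,k}e_{jk}^{5/6}\ll\sum_{j,k}(u_ju_k)^{1/2}\,2^{-|j-k|/3}\ll1 .
\]
As $\sum e_{jk}\ge\eta$, some $e_{jk}$ is $\gg1$. Consider the resulting bipartite graph on disjoint copies of $U_j$ and $U_k$.

Choose a vertex set $W$ that maximizes $\rho=e(W)/(\#W)^{3/2}$, where $e(W)$ counts the edges inside $W$. Then $\rho\gg n^{1/2}$, and hence $\#W\gg n$ and $e(W)\gg n^2$. If $S\subseteq W$ and $\#S\le\#W/2$, the number of edges between $S$ and $W\setminus S$ is at least
\begin{equation}\label{eq:cut}
\rho\big((\#W)^{3/2}-(\#S)^{3/2}-(\#W-\#S)^{3/2}\big)\gg n\,\#S .
\end{equation}
After dividing all velocities by a suitable $\gamma$, we may assume that $0$ is a median of the $p$-adic valuation on $W$, for every prime $p$.

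Fix $p$. Let $\alpha_in$ vertices of $W$ have valuation $i$, and put $t_\ell=\sum_{i\ge\ell}\alpha_i$. Removing the powers of $p$ and applying~\eqref{eq:gw}, we find that $\ll n^2(\alpha_i\alpha_{i-d})^{3/5}p^{-2d/5}$ edges join the valuations $i$ and $i-d$. We apply~\eqref{eq:cut} to the vertices of valuation at least $\ell$ and sum over $\ell\ge1$. With the Cauchy--Schwarz inequality, this gives
\[
\sum_{\ell\ge1}t_\ell\ll\sum_{d\ge1}d\,p^{-2d/5}\sum_{i\ge1}(\alpha_i\alpha_{i-d})^{3/5}\ll p^{-2/5}t_1^{3/5}.
\]
Therefore $t_1\ll1/p$, then $\sum_{\ell\ge1}t_\ell\ll1/p$, and so $\sum_{\ell\ge1}t_\ell^2\ll p^{-2}$. The same argument applies to negative valuations.

Write the ends of an edge as $r/s$ and $r'/s'$ in lowest terms, and put $g=\gcd(r,r')\gcd(s,s')$. By what we have shown, the sum of $\log g$ over the edges in $W$ is $\ll n^2\sum_pp^{-2}\log p\ll n^2$. Hence $g\ll1$ for half of these edges. The numerator and denominator of the reduced ratio have product $rsr's'/g^2$, so these edges satisfy $rs\cdot r's'\ll n^2$.

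The fractions $r/s\in[Z,2Z]$ with $rs\le T$ lie in a box with $X=\sqrt{2ZT}$ and $Y=\sqrt{T/Z}$. In particular, there are at most $2T$ of them. Taking for $T$ a small multiple of $n$, we see that $\gg n^2$ of our edges have $r's'\gg n$, and thus $rs\ll n$. Their first ends are $\gg n$ distinct velocities in a box with $XY\ll n$.
\end{proof}

A box with bounded $Y$ lies in a progression of length $O(n)$. The other boxes block almost nothing.

\begin{lemma}\label{lem:box}
If $XY=O(n)$ and $Y\to\infty$, then $|B(P(\gamma,X,Y))|=o(1)$.
\end{lemma}

\begin{proof}
Assume $\gamma=1$ and fix $\theta\in(0,1)$. The velocities $r/s$ with $s\le\theta Y$ have mass $O(\theta)$. If one of the others blocks $t$, then $rt$ is within $\delta Y$ of an integer with a divisor in $(\theta Y,Y]$. By Theorem~\ref{thm:erdos}, these $t$ have density $X\cdot2\delta Y\cdot o(1)=o(1)$. Now let $\theta\to0$.
\end{proof}

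\section{Velocities of large size}\label{sec:far}

For $A\subseteq[Kn]$, the indicator function of $B(A)$ has period $1$ and $O(n^2)$ jumps per period. We show that velocities of large size are uncorrelated with all such functions. For this we must omit some arcs, since much of their total length may be piled up on a small set. Let $\var(G)$ be the total variation of $G$ over one period. The main case of the next statement is $T=n^2$.

\begin{proposition}\label{prop:far}
Let $0<T=O(n^2)$. Let $U$ be a set of at most $n$ velocities $v=r/s$, written in lowest terms, with $\min_{v\in U}\max\{s,rn/T\}\to\infty$. There is a periodic family $\cF$ of arcs of $U$, symmetric under $t\mapsto-t$, such that
\begin{enumerate}
\item[(a)] the arcs of $U$ outside $\cF$ cover a set of density $o(1)$;
\item[(b)] uniformly for $y\in[1,2]$ and for $1$-periodic functions $G$,
\[
\av{G\,X_{\cF,y}}=\av G\av{X_{\cF,y}}+o\big(\sup|G|+\var(G)/T\big).
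\]
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\sup|G|\le1$ and $\var(G)\le T$. Fix $\eta\in(0,1)$. We construct $\cF$ so that (a) holds and the error in (b) is bounded by a quantity that tends to zero with $\eta$. Letting $\eta\to0$ slowly then proves the claim.

Let $Z(t)$ be the average of $X_{\cF,y}(t+j)$ over $j\in\Z$, so that $\av{GX_{\cF,y}}=\av{GZ}$. We split $U$ into two parts and treat them separately.

\smallskip
\noindent\textbf{First, suppose that $\delta s>1/4$ for all $v\in U$.}
Let $w(r)$ be the sum of $1/s$ over the velocities with numerator $r$. Then $\sum_rw(r)\ll1$. For each of the $O(1/\eta)$ numerators with $w(r)>\eta$, omit the velocities with $s\le n/\eta$. They block a set of density $o(1)$, by Lemma~\ref{lem:box} applied to $P(r,1,n/\eta)$. Afterwards $w(r)\le\eta$ for all $r$.

The contribution of $v$ to $Z-\av Z$ has its frequencies at $kr$, $k\ne0$, with Fourier coefficients of modulus at most $1/(\pi|k|s)$. Writing $r/r'=r_0/r_0'$ in lowest terms, we get
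\[
\av{(Z-\av Z)^2}\le\sum_{r,r'}\frac{w(r)w(r')}{r_0r_0'}\ll\frac1M+M^2\eta
\]
for every $M\ge1$, according to whether $r_0r_0'>M$ or not. Take $M=\eta^{-1/3}$.

\smallskip
\noindent\textbf{Second, suppose that $\delta s\le1/4$ for all $v\in U$.}
The arcs of $v$ have radius $x_v=\delta s/r$. A reduced fraction $k/q$ is one of their centers if and only if $q\mid r$ and $s\mid k$. We say that such an arc has \emph{type} $(v,q)$. Since $\gcd(q,s)=1$, the arcs of type $(v,q)$ contribute $1/s$ to $Z$ on an interval of radius $yx_v$ around every reduced fraction with denominator $q$.

We spread out the narrow intervals, keeping their integrals. Put
\[
x_{v,q}=\max\Big\{x_v,\ \min\Big\{\frac\eta T,\frac1{4q}\Big\}\Big\}\le\frac1{4q},
\qquad
f_q(x)=\sum_{v:\ q\mid r,\ x_{v,q}\ge x}\frac{x_v}{s\,x_{v,q}} .
\]
Call the type $(v,q)$ \emph{heavy} if $f_q(x_{v,q})>\eta$. Let $\cF$ consist of the arcs whose type is not heavy.

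\emph{Proof of} (b). Define $\widetilde Z$ like $Z$, but with radii $yx_{v,q}$ and weights $x_v/(sx_{v,q})$. For each $q$, the weights of the retained types sum to at most $\eta$, as one sees from a retained type of least radius. Decomposing the contribution of each $q$ into level sets gives $\widetilde Z=\int_0^\eta N_u\,du$ almost everywhere, where each $N_u$ is a counting function as in Theorem~\ref{thm:abh}. By~\eqref{eq:abh}, for every $\zeta>0$,
\[
\av{|\widetilde Z-\av Z|}\le\zeta\av Z+C_\zeta\eta .
\]
Since $\av Z\le4\lambda$, the left side tends to zero with $\eta$, uniformly in $n$.

Passing from $Z$ to $\widetilde Z$ moves mass by at most $4\eta/T$. Let $\omega(t)$ be the oscillation of $G$ within this distance of $t$. Then $\omega\le2$ and $\av\omega\le8\eta$, so
\[
\big|\av{G(Z-\widetilde Z)}\big|\le\av{\omega\widetilde Z}\le8\eta\av Z+2\av{|\widetilde Z-\av Z|}.
\]
This proves (b).

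\emph{Proof of} (a). Let $x_q^*$ be the largest $x_{v,q}$ over the heavy types $(v,q)$, or zero if there is none. We have $f_q>\eta$ on $[0,x_q^*]$ and $2\sum_q\varphi(q)\int_0^\infty f_q=m(U)$. Therefore
\begin{equation}\label{eq:heavy}
2\sum_q\varphi(q)x_q^*\le2\lambda/\eta .
\end{equation}
Fix $\zeta,\theta\in(0,1/4)$. By~\eqref{eq:heavy}, the heavy arcs with $x_v\le\zeta x_q^*$ cover a set of density at most $2\lambda\zeta/\eta$.

Consider a heavy type with $x_v>\zeta x_q^*$, and put $d=r/q$. We claim that $s\to\infty$ uniformly, and that $d\le s^\theta$ except for arcs that cover a set of density $o(1)$. If $x_v>\zeta/(4q)$, then $d<1/\zeta$ and $s\gg n$, so both claims hold.

Otherwise $x_v>\zeta\eta/T$. Then $rn/T\ll s$, so the hypothesis gives $s\ge s_0$ for some $s_0\to\infty$, and moreover $r\ll sn$. Put $g(r)=\sum_{d\mid r}d^{-1/2}$. The proportion of the arcs of $v$ with $d>s^\theta$ is
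\[
\sum_{d\mid r,\ d>s^\theta}\frac{\varphi(r/d)}r\le s^{-\theta/2}g(r).
\]
For fixed $k$ we have $\sum_{r\le R}g(r)^k\ll R$, because $g^k=1*b$ for a multiplicative function $b$ with $0\le b(p^a)\ll p^{-a/2}$. Taking $k\ge12/\theta$, we see that only $\ll\sum_{s\ge s_0}sn\cdot s^{-3}=o(n)$ of the velocities in question have $g(r)>s^{\theta/4}$. For the others, the proportion above is at most $s_0^{-\theta/4}$. The claim follows.

For the heavy types that remain, put $S_q=qx_q^*/\delta$. As $s=dqx_v/\delta$, we have $\zeta S_q<s\le s^\theta S_q$. Hence $S_q\to\infty$, and for large $n$ the denominator $s$ lies in $(z_q,z_q^{1+2\theta}]$, where $z_q=\zeta S_q$. All these $s$ are coprime to $q$. Thus the integers $k$ divisible by one of them have relative density at most $D(z_q,2\theta)$ in each residue class modulo $q$. By~\eqref{eq:heavy}, the remaining heavy arcs cover a set of density at most
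\[
\frac{2\lambda}\eta\,\max_qD(z_q,2\theta).
\]
The family $\cF$ does not depend on $\zeta$ or $\theta$. Letting both tend to zero and using Theorem~\ref{thm:erdos} proves (a).
\end{proof}

Applying this to the indicator function of $\R\setminus B(A)$ gives a union bound relative to the times that $A$ leaves free. It holds for every $\lambda$.

\begin{corollary}\label{cor:union}
Let $K$ be fixed and $A\subseteq[Kn]$. Let $U$ be a set of at most $n$ velocities with $\min_{v\in U}\sigma(v)\to\infty$. Then
\[
1-|B(A\cup U)|\ge(1-m(U))(1-|B(A)|)-o(1).
\]
\end{corollary}

If $U$ itself lies in a short progression, then no arcs need to be omitted.

\begin{lemma}\label{lem:ui}
Let $K$ be fixed and $U\subseteq\gamma[Kn]$ for some $\gamma\in\Q_{>0}$. Then the functions $X_U$ are uniformly integrable. If $U$ also satisfies the hypothesis of Proposition~\ref{prop:far}, then part \textup{(b)} holds with $X_{U,y}$ in place of $X_{\cF,y}$.
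\end{lemma}

\begin{proof}
For the first claim we may assume $\gamma=1$. Fix $\theta\in(0,1)$. The arcs whose centers have denominator $q\le\theta n$ contribute at most
\[
\sum_{q\le\theta n}\varphi(q)\sum_{j\le Kn/q}\frac{2\delta}{jq}\ll\theta\log(2K/\theta)
\]
to $\av{X_U}$. Every other center carries at most $K/\theta$ arcs, each of length at most $2\delta/(\theta n)$, and distinct centers are at least $(Kn)^{-2}$ apart. So these arcs have bounded multiplicity, which proves uniform integrability. Part (a) of Proposition~\ref{prop:far} now gives $\av{X_U-X_{\cF,1}}=o(1)$, and hence $\av{X_{U,y}-X_{\cF,y}}=o(1)$.
\end{proof}

We call $U$ \emph{concentrated at $\gamma$} if
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\#\{v\in U:\sigma(v/\gamma)>K\}=0 .
\]

\begin{lemma}\label{lem:flat}
Let $U$ have at most $n$ elements and be concentrated at $\gamma$. Let $X^{(\omega)}(t)$ be the average of $X_U$ over $[t,t+\omega/(\gamma n^2)]$. Then
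\[
\lim_{\omega\to\infty}\limsup_{n\to\infty}\av{|X^{(\omega)}-m(U)|}=0 .
\]
\end{lemma}

\begin{proof}
After removing velocities of arbitrarily small mass and rescaling, we may assume that $\gamma=1$ and $U\subseteq[Kn]$. It suffices to show that the mean is $o(1)$ whenever $\omega\to\infty$ along a subsequence. Remove the $o(n)$ velocities below $n/\sqrt\omega$, and apply Lemma~\ref{lem:ui} with $T=n^2/\omega$. As $G(t)$, take the average of the sign of $X^{(\omega)}-m(U)$ over $[t-\omega/n^2,t]$. It satisfies $|G|\le1$ and $\var(G)\le2T$.
\end{proof}

\section{The covering argument}\label{sec:main}

Suppose that the Main Theorem fails for some $\lambda$ and $\eps_0$, and put $m=2\lambda<\sqrt2$. Then there is a sequence of sets $V$ of at most $n$ positive integers with $|B(V)|=1-o(1)$ such that, for every fixed $K$ and all large $n$,
\begin{equation}\label{eq:contra}
|B(V\cap\gamma[Kn])|<1-\eps_0\qquad\text{for all }\gamma\in\Q_{>0}.
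\end{equation}
Fix a small $\eps>0$. We show that $1\le m^2/2+O(\eps)+o(1)$, which is a contradiction. The constants in terms $O(\eps)$ and $O(\beta)$ below are absolute.

\subsection{Splitting the velocities}

The following decomposition is in the spirit of the concentration-compactness principle.

\begin{lemma}\label{lem:split}
After passing to a subsequence, there are a fixed $J\ge0$, numbers $\gamma_1,\ldots,\gamma_J\in\Q_{>0}$ and a partition $V=V_*\cup V_0\cup V_1\cup\dots\cup V_J$ such that
\begin{enumerate}
\item[(a)] $|B(V_*)|=o(1)$;
\item[(b)] at most $\eps^2n^2$ pairs $(v,v')\in V_0^2$ satisfy $\delta H(v/v')\le\eps^{-2}$;
\item[(c)] $V_i$ is concentrated at $\gamma_i$, for $i\in[J]$;
\item[(d)] $\sigma(v/\gamma_i)\to\infty$ uniformly for $v\in V\setminus(V_i\cup V_*)$ and $i\in[J]$;
\item[(e)] $m(V_i)\le1/2$, for $i\in[J]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $V_0=V$. As long as (b) fails along a subsequence, Lemma~\ref{lem:inverse} provides a box $P(\gamma,X,Y)$ with at least $cn$ elements of $V_0$, where $c$ depends only on $\eps$ and $\lambda$. We may assume that either $Y\to\infty$ or $Y$ is bounded.

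In the first case, move these elements to $V_*$. Lemma~\ref{lem:box} preserves (a). In the second case, pass to a subsequence on which $\frac1n\#\{v\in V_0:\sigma(v/\gamma)\le K\}$ converges for every integer $K$. Choose $K_n\to\infty$ so slowly that the corresponding quantity for $K_n$ tends to the supremum of these limits. Put $\gamma_i=\gamma$, and move the $v\in V_0$ with $\sigma(v/\gamma)\le K_n$ to a new part $V_i$.

The process stops after at most $1/c$ steps. It gives (a), (b) and (c). It also gives (d), except when $v$ belongs to an earlier part $V_j$, $1\le j<i$.

Suppose that, along a subsequence, $\gg n$ elements of such a part $V_j$ have bounded $\sigma(v/\gamma_i)$. By (c), $\gg n$ of them also have bounded $\sigma(v/\gamma_j)$. So $\gamma_i[Cn]$ and $\gamma_j[Cn]$ share $\gg n$ elements for some fixed $C$, which forces $H(\gamma_i/\gamma_j)\ll1$. But then the elements of $V_i$ from its box have bounded $\sigma(v/\gamma_j)$, and they would have been put into $V_j$. This contradiction shows that (d) holds after moving $o(n)$ further velocities to $V_*$.

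For (e), fix $\beta>0$, and choose $K$ so that $A=\{v\in V_i:\sigma(v/\gamma_i)\le K\}$ satisfies $m(V_i\setminus A)\le\beta$. After rescaling, Corollary~\ref{cor:union} applies to $A$ and $U=V\setminus(V_i\cup V_*)$. It gives
\[
(1-m(U))(1-|B(A)|)\le\beta+o(1).
\]
By~\eqref{eq:contra}, $m(U)\ge1-\beta/\eps_0-o(1)$. Since $m(V_i)\le m-m(U)$ and $m-1<1/2$, a small $\beta$ yields (e).
\end{proof}

We now fix the remaining parameters, in this order. Put $\beta=\eps^2/(J+1)^2$. By (c), there is a fixed $h>0$ such that the steps $h_i=h/(\gamma_in^2)$ satisfy, for large $n$,
\begin{equation}\label{eq:step}
\sum_{v\in V_i}\min\{2\delta,vh_i\}\le\beta/2 .
\end{equation}
For every $A\subseteq V_i$, a translation by at most $h_i$ therefore changes $X_A$ and $\one_{B(A)}$ by at most $\beta$ in the $L^1$-norm.

By this and Lemma~\ref{lem:flat}, there is a fixed integer $L$ such that $\frac1L\sum_{\ell=0}^{L-1}X_{V_i}(t+\ell h_i)$ is within $2\beta$ of $m(V_i)$ in the $L^1$-norm. As $m(V_i)\le1/2$, we get
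\begin{equation}\label{eq:run}
\big|\{t:t+\ell h_i\in B(V_i)\text{ for }0\le\ell<L\}\big|\le4\beta .
\end{equation}

Next, fix an integer $K$ such that $A_i=\{v\in V_i:\sigma(v/\gamma_i)\le K\}$ satisfies $m(V_i\setminus A_i)\le\beta/L$. Put
\[
E_i=B(A_i),\qquad p_i=|E_i|,\qquad m_i=m(A_i),\qquad m_0=m(V_0).
\]
Then $p_i\le m_i$ and $m_0+\dots+m_J\le m$.

Call $G$ an \emph{$i$-function} if it has period $K!/\gamma_i$, is bounded by $O(1)$, and has variation $O(n^2)$ per period. Examples are $\one_{E_i}$, its translates, and sums and products of boundedly many of these. By (d) and Proposition~\ref{prop:far}, there is a symmetric family $\cF_i$ of arcs of $V_0$, whose complement covers a set of density $o(1)$, such that
\begin{equation}\label{eq:ind0}
\av{GX_{\cF_i,y}}=\av G\av{X_{\cF_i,y}}+o(1)
\end{equation}
for $i$-functions $G$. Likewise, by Lemma~\ref{lem:ui},
\begin{equation}\label{eq:ind}
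\av{GX_{A,y}}=y\,m(A)\av G+o(1)\qquad\text{for }A\subseteq A_j,\ j\ne i .
\end{equation}
Both estimates are uniform in $y\in[1,2]$ and in $G$, given its bounds.

Let $\cF$ be the family of the arcs of $V_0$ that belong to every $\cF_i$. Let $\Omega$ be the set of times that lie neither in some $E_i$ nor in an arc of $\cF$. Then
\begin{equation}\label{eq:omega}
|\Omega|\le J\beta/L+o(1).
\end{equation}

\subsection{Following the covering to its last exit}

Choose the following independently and uniformly at random: a time $t$ in a common period of all the sets above, a factor $y\in[1,1+\eps]$, and offsets $u_i\in[0,h_i]$. The \emph{$i$-th grid} is $t-u_i+h_i\Z$.

The \emph{members} of the covering are the arcs in $\cF$ and the indices $1,\ldots,J$. We define when a member $a$ is \emph{alive}, its \emph{exit time} $e_a$ if it is alive, and the times that it \emph{sees}.
\begin{itemize}
\item An arc sees the points of its $y$-dilate. It is alive if it sees $t$, and its exit time is the right endpoint of its $y$-dilate.
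\item An index $i$ sees $e$ if $e\in E_i$, or if the last point of the $i$-th grid strictly before $e$ lies in $E_i$. It is alive if $t-u_i\in E_i$ and one of the next $L$ grid points lies outside $E_i$. The first such point is its exit time.
\end{itemize}
Almost surely, a member $a$ that is alive sees all of $[t,e_a]$. By~\eqref{eq:step} and~\eqref{eq:run},
\begin{equation}\label{eq:alive}
\E\,\big|\one[i\text{ alive}]-\one_{E_i}(t)\big|\le5\beta .
\end{equation}
On the event that $i$ is alive, $e_i$ modulo the period has density
\[
G_i(e)=(1-\one_{E_i}(e))\sum_{\ell=1}^L\prod_{k=1}^\ell\one_{E_i}(e-kh_i)
\]
with respect to the uniform distribution. This is an $i$-function with $G_i\le L$ and $\av{G_i}\le p_i$.

An arc of $v$ with center $c$ is alive on an interval of length $2y\delta/v$, and it exits at $c+y\delta/v$. So it contributes $2y/\eps$ to the density of exit times at that point. The point lies in the \emph{right margin} $[c+\delta/v,c+(1+\eps)\delta/v]$ of the arc.

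For distinct members $a,b$, put
\[
c_{ab}=\one[a\text{ alive},\ b\text{ sees }e_a]+\one[b\text{ alive},\ a\text{ sees }e_b]-\one[a,b\text{ alive}].
\]

\begin{lemma}\label{lem:last}
Almost surely all $c_{ab}$ are non-negative, and
\[
\E\sum_{\{a,b\}}c_{ab}\ge1-O(\eps)-o(1).
\]
\end{lemma}

\begin{proof}
If $a$ and $b$ are alive and $e_b\le e_a$, then $a$ sees $e_b$. This gives $c_{ab}\ge0$. It also shows that $c_{ab}\ge1$ if $a$ has the latest exit time among the members that are alive and $b$ sees $e_a$. It remains to bound the probability that there is no such pair.

By~\eqref{eq:alive}, the probability that no member is alive is at most $|\Omega|+5J\beta$. Otherwise let $a$ exit last, and suppose that no other member sees $e_a$. An index $a$ exits outside $E_a$, and an arc exits outside the undilated arc. Hence $e_a\in\Omega$.

With $a$ an index, this has probability at most $JL|\Omega|$. If $a$ is an arc and $e_a=e$, then $a$ must be the unique arc of $\cF$ whose dilates reach $e$ first. So at most one arc contributes at each point $e$, and the probability is at most $4|\Omega|/\eps$. By~\eqref{eq:omega} and the choice of $\beta$, all three bounds are $O(\eps)+o(1)$.
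\end{proof}

\subsection{Counting the pairs}

We now bound the same expectation from above, distinguishing three kinds of pairs.

\smallskip
\noindent\textbf{Two arcs.}
Fix $y$, excluding the finitely many values at which endpoints coincide. If two dilated arcs are disjoint or nested, the integral of $c_{ab}$ over $t\in\R$ is zero. Otherwise it is the distance between their left endpoints. In particular, two arcs of the same velocity contribute nothing.

Let $v>v'$ belong to $V_0$, and write $v=gv_0$ and $v'=gv_0'$ with $g=\gcd(v,v')$. The differences between their centers are the numbers $kg/(vv')$, $k\in\Z$, and each occurs $g$ times per unit of time. Put $\xi=\delta v_0$ and $\xi'=\delta v_0'$. Combining $k$ with $-k$, we see that the arcs of $v$ and $v'$ contribute
\[
\frac2{v_0v_0'}\sum_{y(\xi-\xi')<k<y(\xi+\xi')}k .
\]
With the substitution $x=k/y$, the expectation of the sum over $k$ equals
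\[
\int_{\xi-\xi'}^{\xi+\xi'}\frac1{\eps x^2}\sum_{x\le k\le(1+\eps)x}k^2\,dx
\le(1+\eps)^2\int_{\xi-\xi'}^{\xi+\xi'}\Big(x+\frac{\one[x\ge1/2]}\eps\Big)dx .
\]
So the expected contribution of $v$ and $v'$ is at most
\[
4\delta^2(1+\eps)^2\Big(1+\frac{\one[\xi\ge1/4]}{\eps\xi}\Big).
\]
The last factor is at most $1+4/\eps$. By Lemma~\ref{lem:split}(b), it is at most $1+\eps$ for all but $\eps^2n^2$ pairs. Thus the pairs of arcs contribute at most
\begin{equation}\label{eq:aa}
m_0^2/2+O(\eps).
\end{equation}

\smallskip
\noindent\textbf{An arc and an index $i$.}
The quantity $c_{ai}$ is defined and non-negative for every arc $a$ of $V_0$. So we may sum over the larger family $\cF_i$. Put $f=\av{X_{\cF_i,1}}\le m_0$.

The last point of the $i$-th grid before $e_a$ is $e_a-u$, where $u$ is uniform in $[0,h_i]$ and independent of $t$ and $y$. If $i$ sees $e_a$, then $e_a$ lies in
\[
S_u=E_i\cup(E_i+u)\cup(E_i-u),
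\]
and $|S_u|\le p_i+2\beta$. Both $S_u$ and $\cF_i$ are symmetric, so the right margins account for half of $\av{\one_{S_u}(X_{\cF_i,1+\eps}-X_{\cF_i,1})}$. By~\eqref{eq:ind0}, the first term of $c_{ai}$ contributes at most
\[
\frac{2(1+\eps)}\eps\cdot\frac12\cdot\eps f\,(p_i+2\beta)+o(1).
\]
The second term contributes at most $\av{G_iX_{\cF_i,1+\eps}}\le(1+\eps)fp_i+o(1)$. For fixed $u_i$, the indicator of $i$ being alive is an $i$-function of $t$. So, by~\eqref{eq:ind0} and~\eqref{eq:alive}, the third term subtracts at least $f(p_i-5\beta)-o(1)$. The total is at most
\begin{equation}\label{eq:ai}
(1+2\eps)m_0m_i+O(\beta)+o(1).
\end{equation}

\smallskip
\noindent\textbf{Two indices $i\ne j$.}
Let $A_j'$ consist of the $v\in A_j$ with $vh_j>\eps\delta$. By~\eqref{eq:step}, $m(A_j')\le\beta/\eps$. For $0\le u\le h_j$ we have
\[
\one_{E_j\cup(E_j+u)}(e)\le X_{A_j,1+\eps}(e)+X_{A_j'}(e-u).
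\]
The offset $u_j$ is independent of $t$ and $u_i$. Hence~\eqref{eq:ind}, applied to $G_i$ and its translates, gives
\begin{equation}\label{eq:sees}
\Pr[i\text{ alive},\ j\text{ sees }e_i]\le(1+\eps)p_im_j+\beta/\eps+o(1).
\end{equation}

We do not know that $E_i$ and $E_j$ are asymptotically independent, but a lower bound for their intersection suffices. Fix $M\ge1$, and let $Y=\min\{X_{A_i},M\}$, which is an $i$-function. From $(Y-\one_{E_i})(X_{A_j}-\one_{E_j})\ge0$ we get
\[
|E_i\cap E_j|\ge\av{\one_{E_i}X_{A_j}}+\av{Y\one_{E_j}}-\av{YX_{A_j}} .
\]
By Lemma~\ref{lem:ui}, $\av{X_{A_i}-Y}$ tends to zero as $M\to\infty$, uniformly in $n$. Three applications of~\eqref{eq:ind} therefore yield
\[
|E_i\cap E_j|\ge p_im_j+m_ip_j-m_im_j-o(1).
\]
Combine this with~\eqref{eq:alive}, with~\eqref{eq:sees}, and with its counterpart for $j$ and $i$. The unknown densities $p_i$ and $p_j$ cancel up to terms of order $\eps$, and we obtain
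\begin{equation}\label{eq:ij}
\E\,c_{ij}\le(1+2\eps)m_im_j+2\beta/\eps+10\beta+o(1).
\end{equation}

\begin{proof}[Proof of the Main Theorem]
Add~\eqref{eq:aa}, \eqref{eq:ai} and~\eqref{eq:ij} over all indices, and recall that $\beta=\eps^2/(J+1)^2$. Lemma~\ref{lem:last} gives
\[
1\le\frac{m_0^2}2+\sum_{0\le i<j\le J}m_im_j+O(\eps)+o(1)\le\frac{m^2}2+O(\eps)+o(1).
\]
Since $m<\sqrt2$, this is impossible for small $\eps$ and large $n$.
\end{proof}

\subsection{What remains open}

Three questions are left open. The first is statement (ii) of the Corollary. If it holds for all $\lambda<1/\sqrt2$, then $\ML(V)\ge(1/\sqrt2-o(1))/n$ for every set of $n$ velocities.

The second is whether the reduction holds for all $\lambda<1$. The results of Sections~\ref{sec:inverse} and~\ref{sec:far} hold for every $\lambda$, so the threshold $1/\sqrt2$ comes only from the covering argument.

The third concerns runners with individual starting points, as in~\cite{cmns}. In that setting the bound $1/(n+1)$ is now known to fail~\cite{bcs,poliakova}. Our proof does not apply there, because it uses that the arcs of $v$ are centered at the multiples of $1/v$.

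\end{document}
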